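\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{Rk}[theorem]{Remark}

\begin{document}

\title[Differential equations from covering maps: a short proof]
{A short proof that definable covering maps give algebraic
differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an algebraic group $G$ acts on a complex variety $Y$, and that
a variety $X$ is covered by a submanifold of $Y$ with deck transformations
in $G$. Scanlon proved that if the covering map $\pi$ is o-minimally
definable on a fundamental set, and $\widetilde\chi$ is a generalized
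Schwarzian for the action, then $\widetilde\chi\circ\pi^{-1}$ is
differential constructible. We give a short proof which applies to every
$G$-invariant differential constructible function and preserves its order.
Evaluating a formula for the function at a generic translate makes the
formula itself invariant. This removes the need for differentially closed
fields, the Kolchin topology and quotients of jet spaces. The o-minimal Chow
theorem is not assumed: we prove the form that we use.
\end{abstract}

\maketitle

\section{Introduction}

Two branches of the logarithm differ by a translation, and the derivative
does not see translations. So $(\log a)'$ is single valued, and it turns out
to be the algebraic expression $a'/a$. Likewise, two branches of the inverse
of the modular function $j$ differ by a M\"obius transformation, and the
Schwarzian derivative of $j^{-1}(a)$ is a rational expression in $a$ and its
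derivatives.

Scanlon~\cite[Theorem 3.12]{Scanlon} found the general statement behind
these examples. Let $G$ act on $Y$, and let $\pi:U\to X=\Gamma\backslash U$
be a covering of an algebraic variety, with $U\subseteq Y$ and
$\Gamma\leq G$. A \emph{generalized Schwarzian} is a differential
constructible function $\widetilde\chi$ on $Y$ whose fibres are the orbits
of the constant points of $G$. The theorem says that
$\widetilde\chi\circ\pi^{-1}$ is differential constructible, provided that
$\pi$ is definable in an o-minimal structure on an open set which it maps
onto $X$. Our aim is to prove this more simply.

We keep Scanlon's idea of passing to a space of jets and recognizing a graph
there as both analytic and definable. The obstacle is that a formula for an
invariant differential function need not be an invariant function of jets.
For example, put $f_1(y,y')=y'$ when $y\neq0$, and $f_1(0,y')=0$. Then
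$f_1(b,b')=b'$ for every element $b$ of a differential field, but $f_1$ is
not invariant under translation of $y$, and it does not descend along the
exponential map.

In~\cite{Scanlon} an invariant formula comes from comparing the differential
quotient of $Y$ with the algebraic quotient of a jet space of sufficiently
high order. The comparison uses quantifier elimination in differentially
closed fields, Kolchin closures of orbits and the compactness theorem
(Lemmas 3.7 and 3.8 and Proposition 3.9 there). The algebraic quotient is
constructed by elimination of imaginaries and stratified invariantly
(Lemma 3.10), and the o-minimal Chow theorem is applied to one stratum at a
time (Proposition 3.11). The later treatments in~\cite{BCFN,Chiu,PilaScanlon}
rely on this construction. For Shimura varieties, Mok, Pila and
Tsimerman~\cite{MPT} obtain related differential equations from Schwarzian
varieties in jet spaces.

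Here no quotient is formed. Given any formula $f_m$, we replace $f_m(y)$ by
the value of $f_m(g\cdot y)$ for generic $g\in G$. The new formula is
visibly invariant, and it defines the same differential function because a
countable union of null sets is null. In the example it returns $y'$. The
operation is the algebraic analogue of the Vaught transform of descriptive
set theory~\cite{Vaught}, and its use here is our main simplification. The
whole graph of the new formula then descends to the jets of $X$ in one step.

That step needs the fact that a definable, analytically constructible set is
constructible. For closed sets this is the theorem of Peterzil and
Starchenko~\cite[Corollary 4.5]{PS}, and constructible versions are used
in~\cite{Chiu,MPT}. We include a proof so that the whole argument rests on
textbook results, but we claim no novelty for it. It combines the projection
method found in the lectures of Bakker and Tsimerman~\cite{BT} with the
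argument for Rudin's algebraicity criterion~\cite{Rudin}. Sampaio~\cite{Sampaio}
also derives the theorem from Rudin's criterion, and Brosnan~\cite{Brosnan}
derives it from volume estimates. A reader who grants this fact needs only
the notation of Section~\ref{prelim} and the four short proofs of
Section~\ref{mt}.

Section~\ref{prelim} sets up notation and proves the algebraicity statement.
Section~\ref{mt} proves the main theorem. Section~\ref{cr} contains some
complements, among them the removal of the openness hypothesis.

\section{Preliminaries}
\label{prelim}

Varieties and algebraic groups are over $\CC$, may be reducible, and are
identified with their complex points. Topological terms refer to the
Euclidean topology unless we say otherwise. A function between varieties is
\emph{constructible} if its graph is constructible. Equivalently, it is
regular on each piece of a finite partition into locally closed
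subvarieties. We use Chevalley's theorem in the following
form~\cite[\S9.5]{EGA}: if $S\subseteq V\times W$ is constructible, then so
is the set of $w\in W$ for which the fibre $S_w$ is empty, or has a given
dimension.

\subsection{Jet spaces}

Fix $n\geq1$, the number of derivations. For a complex manifold $B$, let
$J_mB$ be the manifold of $m$-jets of holomorphic germs $(\CC^n,0)\to B$.
For a variety $V$, let $J_mV$ be the variety of points of $V$ with values in
$\CC[s_1,\ldots,s_n]/(s_1,\ldots,s_n)^{m+1}$. The two meanings agree when
$V$ is smooth. If $V$ is a closed subvariety of $\CC^r$, then $J_mV$
consists of the polynomial maps $\CC^n\to\CC^r$ of degree at most $m$ which
satisfy the equations of $V$ to order $m$.

Composition with a holomorphic map $\phi$ is a holomorphic map $J_m\phi$ of
jet spaces. An algebraic action of $G$ on $V$ induces one on $J_mV$. If $a$
is a holomorphic map defined near $t\in\CC^n$, we write $j^m_ta$ for the
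$m$-jet of $s\mapsto a(t+s)$. Thus $j^m_t(\phi\circ a)=J_m\phi(j^m_ta)$.

\subsection{Differential algebra}

For a connected open set $\Omega\subseteq\CC^n$, let $\cM(\Omega)$ be its
field of meromorphic functions, with the $n$ coordinate derivations. A
\emph{meromorphic point} of $V$ is an element $a\in V(\cM(\Omega))$ for some
$\Omega$. In an affine chart it is a tuple of meromorphic functions, so it
gives a holomorphic map to $V$ off a nowhere dense analytic subset of
$\Omega$. Its prolongation $\nabla_ma$ is the meromorphic point
$t\mapsto j^m_ta$ of $J_mV$, with coordinates $\partial^\alpha a/\alpha!$
for $|\alpha|\leq m$.

\begin{Def}
A \emph{differential constructible function} $f:V\to Z$ of order at most $m$
is one of the form $f=f_m\circ\nabla_m$, where $f_m:J_mV\to Z$ is
constructible.
\end{Def}

Such a formula can be evaluated in any differential field whose constants
contain $\CC$. We evaluate it at meromorphic points, since these are the
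points to which the inverse of a covering map can be applied.

A nonzero element of $\cM(\Omega)$ is finite and nonzero almost everywhere
for Lebesgue measure. So a meromorphic point lying in a locally closed
subvariety takes almost all of its values there. It follows that
\begin{equation}
\label{pointwise}
f(a)(t)=f_m(j^m_ta)\quad\text{for almost all }t\in\Omega,
\end{equation}
and that two meromorphic points which agree almost everywhere are equal.

\subsection{Analytic sets}

A subset $D$ of a variety $V$ is \emph{analytically constructible} if every
point of $V$ has a neighborhood in which $D$ is a finite Boolean combination
of zero sets of holomorphic functions. This property is preserved by Boolean
operations and by holomorphic preimages. Analytic subsets of $\CC^r$ are
understood to be closed. We need two standard facts.

\begin{itemize}
\item[(A1)] If $D\subseteq\CC^r$ is nonempty and analytically constructible,
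then $\overline D$ is analytic, and $\overline D\smallsetminus D$ has
smaller dimension than $D$. Here $\dim D$ means $\dim\overline D$.
See~\cite[Chapter IV, \S8]{Loj}. (Locally $D$ is a finite union of sets
$B\smallsetminus B'$, with $B$ analytic and $B'$ a nowhere dense analytic
subset of $B$.)
\item[(A2)] Let $A\subseteq\CC^r$ be analytic of pure dimension $d$, and let
$p:\CC^r\to\CC^d$ be a linear surjection which is proper on $A$. Then there
is a nowhere dense analytic set $\Sigma\subseteq\CC^d$ such that
$A\smallsetminus p^{-1}\Sigma$ is dense in $A$ and is, via $p$, a locally
biholomorphic covering of $\CC^d\smallsetminus\Sigma$ with finitely many
sheets. See~\cite[\S3.7]{Chirka}.
\end{itemize}

\subsection{O-minimality}

Fix an o-minimal expansion of the real field. \emph{Definable} means
definable in it with parameters, where $\CC=\RR^2$ and varieties are read in
finitely many affine charts. Constructible sets are definable.

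We use the basic properties of the dimension $\dim_\RR S$ of a nonempty
definable set~\cite[Chapter 4]{vdD}. It is the largest $e$ such that some
coordinate projection of $S$ to $\RR^e$ has interior. It does not increase
under definable maps, and $\dim_\RR(\overline S\smallsetminus S)<\dim_\RR S$.
By the first property, a definable subset of an analytic set of complex
dimension $d$ has dimension at most $2d$.

\begin{lem}
\label{cone}
Let $S\subseteq\CC^r$ be definable, with $\dim_\RR S\leq2d\leq2r$. There are
a linear surjection $p:\CC^r\to\CC^d$ and a constant $c$ such that
$|x|\leq c(1+|p(x)|)$ for all $x\in S$.
\end{lem}

\begin{proof}
We use induction on $r$, taking the identity when $r=d$. Let $r>d$. The
closure of $S$ in $\PP^r$ meets the hyperplane at infinity in a set of
dimension less than $2d\leq2(r-1)$, so it misses some point $v$ of that
hyperplane. Let $q:\CC^r\to\CC^{r-1}$ be a linear surjection whose kernel
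has direction $v$. Then $|x|/(1+|q(x)|)$ is bounded on $S$, because a
sequence along which it tends to infinity converges to $v$ in $\PP^r$.
Compose $q$ with the map which induction provides for $q(S)$.
\end{proof}

\begin{prop}
\label{chow}
A definable, analytically constructible subset $D$ of a variety is
constructible.
\end{prop}

\begin{proof}
Take a finite affine cover and embed each chart as a closed subvariety of an
affine space. We may thus assume that the ambient variety is $\CC^r$, and
that $D\neq\varnothing$. We use induction on $d=\dim D$. Let $A$ be the
union of the $d$-dimensional irreducible components of $\overline D$. By
(A1), the symmetric difference $D\mathbin{\triangle}A$ is analytically
constructible of dimension less than $d$. It suffices to show that $A$ is
algebraic, for then $D\mathbin{\triangle}A$ is also definable, hence
constructible by induction.

Apply Lemma~\ref{cone} to $D$. The inequality $|x|\leq c(1+|p(x)|)$ persists
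on $A\subseteq\overline D$, so $p$ is proper on $A$. Take $\Sigma$ as in
(A2) and let $k$ be the number of sheets. For each linear form $\ell$ on
$\CC^r$, the function
\[
Q_\ell(x)=\prod_{a\in A,\ p(a)=p(x)}\ell(x-a)
\]
is holomorphic on $\CC^r\smallsetminus p^{-1}\Sigma$, and the inequality
bounds it by a constant times $(1+|x|)^k$. By the theorems of Riemann and
Liouville it extends to a polynomial. This polynomial vanishes on
$A\smallsetminus p^{-1}\Sigma$, and hence on $A$.

Now let $x\notin A$, and choose $x_i\to x$ outside $p^{-1}\Sigma$. The $k$
points of $A$ over $p(x_i)$ stay bounded, so along a subsequence they
converge to points $a_1,\ldots,a_k\in A$. Choose $\ell$ nonzero at each
$x-a_j$. Then $Q_\ell(x)=\prod_j\ell(x-a_j)\neq0$. So $A$ is the common zero
set of the polynomials $Q_\ell$.
\end{proof}

\section{Main theorem}
\label{mt}

The following data are fixed for this section.

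\begin{itemize}
\item An algebraic group $G$ acts algebraically on a variety $Y$.
\item A subgroup $\Gamma\leq G$ preserves a complex submanifold
$U\subseteq Y$.
\item A holomorphic covering map $\pi:U\to X$ onto a variety $X$ has the
$\Gamma$-orbits as its fibres.
\item A definable set $F$ is open in $U$, the restriction $\pi|_F$ is
definable, and $\pi(F)=X$.
\end{itemize}

\begin{Rk}
These conditions hold in the setting of~\cite[Section 3]{Scanlon}. It is
assumed there in addition that the action is faithful, that $\Gamma$ is
discrete and Zariski dense, and that $F$ is open in $Y$.
\end{Rk}

Since $\pi$ is locally biholomorphic, $X$ is smooth. A \emph{branch} of
$\pi^{-1}$ is a holomorphic section $\sigma:B\to U$ of $\pi$ over an open
set $B\subseteq X$. A differential constructible function $f:Y\to Z$ is
\emph{invariant} if $f(g\cdot b)=f(b)$ for every meromorphic point $b$ and
every $g\in G=G(\CC)$. Every generalized Schwarzian is invariant.

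Two lemmas prepare the descent. The first is a variant
of~\cite[Lemma 3.4 and Remark 3.5]{Scanlon}.

\begin{lem}
\label{jetdef}
If $\Phi$ is a definable complex submanifold of a variety $V$, then
$J_m\Phi$ is a definable subset of $J_mV$.
\end{lem}

\begin{proof}
Working in affine charts, we may take $V=\CC^r$. A polynomial map $q$ of
degree at most $m$ belongs to $J_m\Phi$ if and only if $q(0)\in\Phi$ and
$\operatorname{dist}(q(s),\Phi)=O(|s|^{m+1})$ as $s\to0$. This is clear when
$\Phi$ is a linear subspace, and a holomorphic change of coordinates near
$q(0)$ reduces us to that case. The condition is first order in the
coefficients of $q$.
\end{proof}

The second gives an invariant function an invariant formula.

\begin{lem}
\label{generic}
Let $f=f_m\circ\nabla_m:Y\to Z$ be an invariant differential constructible
function. There is a $G$-invariant constructible function $\eta:J_mY\to Z$
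such that $f(b)=\eta(\nabla_mb)$ for every meromorphic point $b$ of $Y$.
\end{lem}

\begin{proof}
Call $z\in Z$ the \emph{generic value} at $y\in J_mY$ if
\[
\dim\{g\in G: f_m(g\cdot y)\neq z\}<\dim G .
\]
There is at most one such $z$, since two constructible sets of smaller
dimension cannot cover $G$. Let $\eta(y)$ be the generic value when it
exists, and a fixed point of $Z$ otherwise. By Chevalley's theorem $\eta$ is
constructible. It is $G$-invariant, because replacing $y$ by $h\cdot y$
translates the displayed set on the right by $h^{-1}$.

Let $b\in Y(\cM(\Omega))$, and choose a countable dense set $S\subseteq G$.
For each $g\in S$, invariance and~\eqref{pointwise} give
\[
f_m(g\cdot j^m_tb)=f(g\cdot b)(t)=f(b)(t)
\]
for almost all $t$. As $S$ is countable, almost every $t$ satisfies these
equations for all $g\in S$ at once. For such a $t$, the constructible set
$\{g\in G:f_m(g\cdot j^m_tb)\neq f(b)(t)\}$ misses $S$. It therefore has
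empty interior, so its dimension is less than $\dim G$. Hence
$\eta(j^m_tb)=f(b)(t)$ for almost all $t$, that is, $\eta(\nabla_mb)=f(b)$.
\end{proof}

Invariant functions of jets descend to $X$.

\begin{prop}
\label{descent}
Let $\eta:J_mY\to Z$ be constructible and $\Gamma$-invariant. There is a
constructible function $\chi_m:J_mX\to Z$ which equals
$\eta\circ J_m\sigma$ on $J_mB$ for every branch $\sigma:B\to U$.
\end{prop}

\begin{proof}
If $\sigma$ and $\sigma'$ are branches defined at $x$, then
$\sigma'(x)=\gamma\cdot\sigma(x)$ for some $\gamma\in\Gamma$. The sections
$\sigma'$ and $\gamma\cdot\sigma$ of the covering agree at $x$, and so they
agree near $x$. The functions $\eta\circ J_m\sigma$ therefore glue to a
function $\chi_m$ on $J_mX$. Let $D\subseteq J_mX\times Z$ be its graph.

In each open set $J_mB\times Z$, the set $D$ is the preimage of the graph of
$\eta$ under the holomorphic map $J_m\sigma\times\operatorname{id}_Z$. So
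$D$ is analytically constructible.

Let $\Phi\subseteq Y\times X$ be the graph of $\pi|_F$, a definable complex
submanifold. Then $J_m\Phi$ consists of the pairs $(J_m\sigma(\xi),\xi)$ in
which $\sigma$ is a branch with values in $F$. Such a branch exists near
every point of $X$, so
\begin{equation}
\label{graph}
D=\{(\xi,\eta(y)):(y,\xi)\in J_m\Phi\}.
\end{equation}
Thus $D$ is definable by Lemma~\ref{jetdef}, and constructible by
Proposition~\ref{chow}.
\end{proof}

\begin{theorem}
\label{mainthm}
Let $\widetilde\chi:Y\to Z$ be a generalized Schwarzian, or any invariant
differential constructible function, of order at most $m$. Then
$\widetilde\chi\circ\pi^{-1}$ is differential constructible of order at most
$m$. That is, there is a differential constructible function $\chi:X\to Z$
of order at most $m$ such that
\[
\chi(a)=\widetilde\chi(\sigma\circ a)
\]
for every meromorphic point $a$ of $X$ and every branch $\sigma:B\to U$ of
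$\pi^{-1}$, on any connected open set which $a$ maps holomorphically
into $B$.
\end{theorem}

\begin{proof}
Lemma~\ref{generic} gives an invariant formula $\eta$ for $\widetilde\chi$,
and Proposition~\ref{descent} then gives $\chi_m$. Put
$\chi=\chi_m\circ\nabla_m$. By~\eqref{pointwise}, for almost all $t$ in the
given open set,
\[
\chi(a)(t)=\eta\bigl(J_m\sigma(j^m_ta)\bigr)
=\eta\bigl(j^m_t(\sigma\circ a)\bigr)
=\widetilde\chi(\sigma\circ a)(t).\qedhere
\]
\end{proof}

\begin{Rk}
For a generalized Schwarzian this is~\cite[Theorem 3.12]{Scanlon}, together
with a bound on the order, and $\chi$ is Scanlon's generalized logarithmic
derivative. The description of its fibres is then immediate:
$\chi(a)=\chi(a')$ if and only if local lifts of $a$ and $a'$ to $U$ differ
by an element of $G(\CC)$. As in that theorem, $\widetilde\chi$ is part of
the data. Scanlon observes that one always exists, by elimination of
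imaginaries in differentially closed fields~\cite{McGrail,Poizat}. Our proof
does not use this fact.
\end{Rk}

\section{Concluding remarks}
\label{cr}

\subsection{Fundamental sets which are not open}

The introduction of~\cite{Scanlon} asks only that $\pi$ be definable and
surjective on some definable set $F\subseteq U$. Theorem~\ref{mainthm} holds
under this hypothesis too. In~\eqref{graph} we may replace $J_m\Phi$ by any
definable set $E$ which consists of pairs $(J_m\sigma(\xi),\xi)$, with
$\sigma$ a branch, and which projects onto $J_mX$. We construct one using
definable choice, cell decomposition and curve
selection~\cite[Chapters 3 and 6]{vdD}.

The map $\pi|_F$ has a definable section, and this section is continuous on
a dense open definable set $X_0\subseteq X$. Its restriction
$\zeta:X_0\to U$ is then a branch. By Lemma~\ref{jetdef}, the set
$E_0=\{(J_m\zeta(\xi),\xi):\xi\in J_mX_0\}$ is definable. Let $E$ be its
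closure in $J_mY\times J_mX$.

Consider a path $\xi:[0,1]\to J_mX$ with $\xi(u)\in J_mX_0$ for $u>0$. For
small $u$ its base point stays in an evenly covered open subset of $X$. By
connectedness, there is a single branch $\sigma$ over that subset with
$J_m\zeta(\xi(u))=J_m\sigma(\xi(u))$ for all small $u>0$. So the
corresponding path in $E_0$ tends to $(J_m\sigma(\xi(0)),\xi(0))$. By curve
selection, every point of $J_mX$ occurs as $\xi(0)$, and every point of $E$
is such a limit. Thus $E$ has both required properties.

\subsection{Parameters and other derivations}

We have taken $\widetilde\chi$ to be defined over $\CC$. If its formula
involves a tuple $w$ of meromorphic functions, write that formula as
$f_m(y,w)$ with $f_m$ defined over $\CC$. The proofs go through with $w$
carried along as an extra coordinate on which $G$ acts trivially, and they
give a formula $\chi_m(\xi,w)$ for $\chi$.

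The coordinate derivations may also be replaced by any commuting meromorphic
vector fields $\partial_1,\ldots,\partial_n$ on a connected complex
manifold. Away from their poles, read $j^m_ta$ as the jet of
$s\mapsto a(\exp(s_1\partial_1+\cdots+s_n\partial_n)\,t)$. No other change
is needed.

\end{document}
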